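\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Ch}{\mathsf{C}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\CDM}{\mathsf{CDM}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\Col}{\mathrm{Col}(\omega,{<}\delta)}
\newcommand{\pw}{\wp_{\omega_1}}
\newcommand{\uphar}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\lh}{lh}

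\title[Supercompact measures in Chang models over derived models]{A short proof of supercompactness in Chang models over derived models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E60, 03E45, 03E55}
\keywords{Determinacy, hod mice, Chang model, derived models, supercompact measures.}

\begin{document}

\begin{abstract}
Gappo, M\"uller and Sargsyan enlarged the derived model of a hod mouse at a regular limit $\delta$ of Woodin cardinals to a model of $\AD_\R$ in which $\Theta$ is regular and $\omega_1$ is ${<}\delta_\infty$-supercompact, for a regular cardinal $\delta_\infty\geq\Theta$. If $\delta$ is also a limit of ${<}\delta$-strong cardinals, then $\Theta$ is measurable there and smaller than $\delta_\infty$. We give a simpler proof, in which all these conclusions come from one lemma about countable iterations. Their theorem is printed without the assumption that $\delta$ is regular. We show that it is false in that generality.
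\end{abstract}

\maketitle

\section{Introduction}

The derived model of a hod mouse can be enlarged, without adding sets of reals, to a model in which the supercompactness of $\omega_1$ reaches past $\Theta$. This is the main theorem of Gappo, M\"uller and Sargsyan \cite{GMS}. We prove it here by isolating one property of the elements of the model and deriving everything from that property.

\subsection{Chang-type models of determinacy}

Woodin \cite{Wo} showed, from a proper class of Woodin limits of Woodin cardinals, that the Chang model with predicates for the club filters satisfies $\AD^+$ and makes $\omega_1$ supercompact. Sargsyan \cite{Sa} found Chang-type models of determinacy inside collapses of hod mice. His model $\CDM$ adds to the derived model a direct limit of iterates of the hod mouse, together with countable sequences of ordinals. The model $\CDM^+$ of \cite{GMS} adds club filters as well.

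Gappo and Sargsyan \cite{GS23} used $\CDM$ to obtain determinacy in the full Chang model. Steel \cite{St23} included the club filters, starting from a hod mouse with a measurable Woodin cardinal. Related models are studied by Blue, Larson and Sargsyan \cite{BLS} and, assuming supercompact cardinals, by Koschat \cite{Ko}.

\subsection{From genericity iterates to countable iterations}

The proof in \cite{GMS} moves among genericity iterates, which are obtained by iterations of length $\delta$ that make all reals generic. Its main steps form one such iterate, form others on top of it, and check that the parameters of a definition stay fixed. This requires lemmas on continuing and composing genericity iterations, collapse generics chosen inside one another, and a preliminary iterate $\cQ$ of the hod mouse. The inequality $\Theta<\delta_\infty$ comes from an exact computation of $\Theta$, which uses a characterization of the extenders of $\mathrm{HOD}$, Kunen's theorem on ultrafilters and an analysis of cutpoints.

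None of this is needed for the theorem. Call a set \emph{invariant} if one definition yields it in the symmetric extension of every genericity iterate. Lemma~\ref{capture} says that iterates by \emph{countable} iterations correctly decide statements about an invariant set, all by the same formula. After that lemma no genericity iterate is constructed. An elementarity argument shows that every element of $\CDM^+$ is invariant. The cardinal $\delta_\infty$ is regular because each of its invariant subsets lies in a small generic extension of a direct limit. The inequality $\Theta<\delta_\infty$ follows from the chain condition of the extender algebra.

Several ideas are inherited, and we reprove them in the form we need. The invariance of the direct limit, the coding of countable sequences by reals, and the projective definition in Theorem~\ref{reals} are from \cite{Sa}. Stabilizing $\delta_\infty$ and forming clubs from ranges of direct limit maps are from \cite{GMS}; the latter goes back to Neeman and Woodin \cite{Ne}. The regularity of $\Theta$ adapts \cite{GS22}. Lemma~\ref{stretch} uses a device from Steel's analysis of the derived model \cite[Section 11.3]{St22}, and Theorem~\ref{deltareg} uses a standard argument from computations of $\mathrm{HOD}$ \cite{SW}. Stacks of $\omega_1$ genericity iterations formed after the collapse also appear in \cite{MS,Ko}.

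\subsection{Summary of the main result}

The notation is explained in Section~\ref{sec:con}.

\begin{thm}[Gappo--M\"uller--Sargsyan]\label{main}
Let $(\cV,\Omega)$ be an excellent least branch hod pair with $\cV\models\mathsf{ZFC}$, and let $\delta$ be a regular limit of Woodin cardinals in $\cV$. Put $\cP=\cV|(\delta^+)^{\cV}$ and let $g\subseteq\Col$ be $\cV$-generic. For every sufficiently large $\eta<\delta$, the following hold in $\CDM^+(\cP,\eta)$, where $\delta_\infty=\delta^{\cP,\eta}_\infty$.
\begin{enumerate}
\item $\mathsf{ZF}+\mathsf{DC}+\AD^++\AD_\R+{}$``$\Theta$ is regular.''
\item $\delta_\infty$ is a regular cardinal $\geq\Theta$, and $\omega_1$ is ${<}\delta_\infty$-supercompact.
\item If $\delta$ is a limit of ${<}\delta$-strong cardinals in $\cV$, then $\delta_\infty>\Theta$, $\Theta$ is measurable, and $\omega_1$ is $\wp(\R)$-supercompact.
\end{enumerate}
\end{thm}

For regular $\delta$ this is all of \cite[Theorem 1.5]{GMS}, with the additional information that the iterate $\cQ$ in that theorem can be $\cP$ itself.

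The abstract of \cite{GMS} assumes that $\delta$ is regular, but the printed theorem also allows singular $\delta$ of non-measurable cofinality. We do not prove that case, because it is false as stated: it fails at the least limit of Woodin cardinals of $\cV$, for every choice of $\cQ$ and $\eta$. This is shown in Section~\ref{sec:sing}.

\section{Construction}\label{sec:con}

A \emph{club} in $\pw(X)$ is a $\subseteq$-cofinal set closed under unions of increasing $\omega$-sequences. A \emph{supercompact measure} on $\pw(X)$ is a fine, countably complete ultrafilter closed under diagonal intersections. If there is one, $\omega_1$ is \emph{$X$-supercompact}. A filter is \emph{$\R$-complete} if it is closed under intersections indexed by $\R$. We call $\Theta$ \emph{measurable} if it carries an $\R$-complete normal ultrafilter. A set of reals is \emph{projective in $A$} if it is definable over $(\HC,\in,A)$ from a real.

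\subsection{Setup}

Until the end of Section~\ref{sec:value}, we keep the hypotheses of Theorem~\ref{main}. Since $\cV$ is countable, the forcing theorem lets us assume that $g$ belongs to the universe in which $\Omega$ is given. We work in $W=\cV[g]$, so $\R$, $\HC$, ``countable'' and ``club'' refer to $W$. There $\delta=\omega_1$ and $\mathsf{CH}$ holds.

An \emph{iteration} of $\cM$ is a stack of normal trees in $W$ that is based on $\cM|\delta$, follows the appropriate tail of $\Omega$, and does not drop on its main branch. Here $\cM$ is $\cV$ or an iterate of $\cV$. All the iterations we use fix $\delta$. An iteration is \emph{above $\xi$} if all its critical points exceed $\xi$, and \emph{short} if its total length is countable. As $\delta$ is regular, a short iteration is based on $\cM|\lambda$ for some $\lambda<\delta$. In the phrase ``based on $\cM|\lambda$'' and in the notation $\Sigma_{\cM|\lambda}$, the ordinal $\lambda$ is always inaccessible in $\cM$. For $\lambda<\delta$, $\Sigma_{\cM|\lambda}$ is the tail strategy of $\cM|\lambda$, restricted to $\HC$ and coded as a set of reals. Extensions such as $\cM[x]$ and $\cM(\R)$ carry the predicates of $\cM$.

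We use excellence only through the following basic properties; see \cite[Section 2]{Sa}, \cite{St22} and the definition in \cite[Section 2.1]{GMS}. They transfer from $\cM|\delta$ to $\cM$, because an iterate of $\cM$ is the ultrapower of $\cM$ by the extender derived from the iteration map on $\cM|\delta$.

\begin{enumerate}
\item[(E1)] \emph{Full normalization and positionality.} If $\cN$ is an iterate of $\cM$, then the map $\pi_{\cM,\cN}$ and the strategies $\Sigma_{\cN|\lambda}$ do not depend on the iteration. A short iteration above $\xi$ can be replaced by one countable normal tree above $\xi$.
\item[(E2)] \emph{Directedness.} Two short iterates of $\cM$, both above $\xi$ and based on $\cM|\lambda$, have a common short iterate. It is reached from each of them by an iteration above $\xi$ based on the image of $\cM|\lambda$.
\item[(E3)] \emph{Segmental normality.} Let $\cN$ be an iterate of $\cM$ above an inaccessible $\lambda$. Then $\Sigma_{\cN|\lambda}=\Sigma_{\cM|\lambda}$. If a short iteration $\cU$ of $\cM|\lambda$ is applied to $\cM$ and $\cN$, with results $\cM^{\cU}$ and $\cN^{\cU}$, then $\cN^{\cU}$ is an iterate of $\cM^{\cU}$ above $\pi^{\cU}(\lambda)$.
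\item[(E4)] \emph{Pullback consistency.} $\Sigma_{\cM|\lambda}$ is the $\pi_{\cM,\cN}$-pullback of $\Sigma_{\cN|\pi_{\cM,\cN}(\lambda)}$.
\item[(E5)] \emph{Strategy coherence.} If $E$ is a total extender on the sequence of $\cM|\delta$ and $\lambda<\lh(E)$, then $\Sigma_{\cM|\lambda}=\Sigma_{\mathrm{Ult}(\cM,E)|\lambda}$.
\item[(E6)] \emph{Generic interpretability} \cite[Theorem 11.1.1]{St22}. If $\R$ is the set of reals of a $\Col$-extension of $\cM$, then $\langle\Sigma_{\cM|\lambda}\mid\lambda<\delta\rangle$ is definable over $\cM(\R)$ from $\delta$, by a formula independent of $\cM$.
\end{enumerate}

Let $L(\Gamma,\R)$ be the derived model of $\cV$ given by $g$. Thus $\Gamma=\Gamma^*_g$ consists of the extensions to $W$ of the ${<}\delta$-universally Baire sets of the models $\cV[g\uphar\xi]$, $\xi<\delta$.

\begin{thm}[Steel, {\cite[Theorem 11.3.2 and its proof]{St22}}; see also \cite{GS22}]\label{steel}
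The model $L(\Gamma,\R)$ satisfies $\AD^++\AD_\R$, and its sets of reals are the members of $\Gamma$. These are exactly the sets projective in some $\Sigma_{\cV|\lambda}$, $\lambda<\delta$.
\end{thm}

Suppose that $\cN$ is a short iterate of $\cM$ based on $\cM|\lambda$. Taking tails in one direction and using (E4) in the other, we see that
\begin{equation}\label{eq:equiv}
\Sigma_{\cM|\lambda}\text{ and }\Sigma_{\cN|\pi_{\cM,\cN}(\lambda)}\text{ are projective in each other.}
\end{equation}
So the last sentence of Theorem~\ref{steel} holds with any short iterate of $\cV$ in place of $\cV$.

A real $x$ is \emph{generic over $\cM$ below $\lambda$} if it lies in an extension of $\cM$ by a poset in $\cM|\lambda$. Embeddings of $\cM$ with critical point above $\lambda$ then lift to $\cM[x]$, and we give the lifts the same names. We need Woodin's theorem on the extender algebra; see \cite[Section 7.2]{St10}.

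\begin{thm}[Woodin]\label{EA}
Let $\cR$ be a short iterate of $\cV$, and let $\lambda<\nu<\delta$, with $\lambda$ inaccessible and $\nu$ Woodin in $\cR$. Let $x$ be generic over $\cR$ below $\lambda$. In $\cR[x]$ there is a complete $\nu$-c.c.\ Boolean algebra $\B\subseteq(\cR|\nu)[x]$, whose generic filter is determined by a real $\dot u$, with the following property. For every real $u$ there is a short iterate $\cS$ of $\cR$, above $\lambda$ and based on $\cR|\nu$, such that $u$ is $\pi_{\cR,\cS}(\B)$-generic over $\cS[x]$.
\end{thm}

We call $\B$ the \emph{extender algebra at $\nu$}. Its power set in $\cR[x]$ is countable, so every condition belongs to a generic filter in $W$.

Let $\cF(\cM,\xi)$ be the system of short iterates of $\cM$ above $\xi$. It is directed, and it is closed under direct limits of countable chains. Hence its direct limit $\cV^\xi_\infty(\cM)$ is wellfounded. Write $\pi^\xi_{\cN,\infty}$ for the limit map of $\cN\in\cF(\cM,\xi)$. This does not depend on $\cM$, since $\cF(\cN,\xi)$ is cofinal in $\cF(\cM,\xi)$. The limit of a subsystem embeds in the limit of the whole system, so
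\begin{equation}\label{eq:mono}
\pi^{\xi'}_{\cM,\infty}(\beta)\leq\pi^{\xi}_{\cM,\infty}(\beta)\quad\text{whenever }\xi\leq\xi'<\delta.
\end{equation}
In particular, $\pi^\xi_{\cV,\infty}(\delta)$ is eventually constant. \emph{Fix any $\eta<\delta$ such that it is constant for $\xi\in[\eta,\delta)$}, and put
\[
\cV_\infty=\cV^\eta_\infty(\cV),\qquad \cM_\infty=\pi^\eta_{\cV,\infty}(\cP),\qquad \delta_\infty=\pi^\eta_{\cV,\infty}(\delta).
\]
Each element of $\HC$ lies in some $\cV[g\uphar\xi]$ with $\xi<\delta$. So by (E1), the last two objects are the $\cM_\infty(\cP,\eta)$ and $\delta_\infty^{\cP,\eta}$ of \cite{GMS}. Every countable subset of $\delta_\infty$ is contained in some $\pi^\eta_{\cR,\infty}[\beta]$ with $\beta<\delta$, and is therefore bounded. By $\mathsf{CH}$, $|\delta_\infty|=\omega_1$.

\begin{dfn}[\cite{GMS}]
Let $\mu_\alpha$ be the club filter on $\pw(\alpha)$, and let $\vec\mu=\{\langle\alpha,A\rangle\mid\alpha<\delta_\infty,\ A\in\mu_\alpha\}$. We set
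\[
\Ch=\CDM^+(\cP,\eta)=L(\cM_\infty,{}^\omega\delta_\infty,\Gamma,\R)[\vec\mu].
\]
Its levels begin with $\Ch_0=\mathrm{trcl}(\{\cM_\infty,{}^\omega\delta_\infty,\Gamma,\R\})$ and continue with $\Ch_{\gamma+1}=\mathrm{Def}(\Ch_\gamma,\in,\vec\mu\cap\Ch_\gamma)$, taking unions at limits.
\end{dfn}

As usual for relative constructibility, $\Ch\models\mathsf{ZF}$ and $\vec\mu\cap\Ch\in\Ch$. From now on $\Theta$ means $\Theta^{\Ch}$.

\subsection{Genericity iterations}

We only need the most direct kind of genericity iteration.

\begin{dfn}\label{gen}
Let $\cR$ be a short iterate of $\cV$ and let $\xi<\delta$. Take an increasing sequence $\langle\lambda_i\mid i<\delta\rangle$ of Woodin cardinals of $\cR$ in $(\xi,\delta)$ and an enumeration $\langle u_i\mid i<\delta\rangle$ of $\R$. Put $\cR_0=\cR$. Given $\cR_i$, let $\lambda_i'=\pi_{\cR,\cR_i}(\lambda_i)$. Obtain $\cR_{i+1}$ from Theorem~\ref{EA} by iterating above $\lambda_i'$ to make $u_i$ generic at the image of $\lambda_{i+1}$. Take direct limits at limit stages. We call $\cR_\delta$ a \emph{genericity iterate of $\cR$ above $\xi$}.
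\end{dfn}

For $i<\delta$, the iteration from $\cR$ to $\cR_i$ is short and based on $\cR|\lambda_i$, and the rest is above $\lambda_i'$. So $\pi_{\cR,\cR_\delta}(\lambda_i)=\lambda'_i<\delta$, and $\pi_{\cR,\cR_\delta}(\delta)=\delta=\omega_1$. Moreover, every real is generic over $\cR_\delta$ below $\delta$. These facts imply that $\R$ is the set of reals of a $\Col$-extension of $\cR_\delta$ \cite[Lemma 3.1.5]{La04}. We do not need the generic to be in $W$.

Let $\cG$ consist of $\cV$ and all genericity iterates above $\eta$ of members of $\cF(\cV,\eta)$. By the factoring and homogeneity of the collapse, each formula $\chi$ has a translation $\chi^*$ such that
\begin{equation}\label{eq:hom}
\cM(\R)\models\chi[c]\iff\cM[z]\models\chi^*[c,\delta]
\end{equation}
for all $\cM\in\cG$, $z\in\R$ and $c\in\cM[z]$.

The next lemma is a version of \cite[Theorem 3.8]{Sa}.

\begin{lem}\label{limit}
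If $\cR^*$ is a genericity iterate of $\cR$ above $\xi$, then $\cV^\xi_\infty(\cR^*)=\cV^\xi_\infty(\cR)$ and $\pi^\xi_{\cR,\infty}=\pi^\xi_{\cR^*,\infty}\circ\pi_{\cR,\cR^*}$.
\end{lem}

\begin{proof}
Write $\cR^*=\cR_\delta$ as in Definition~\ref{gen}. The members of $\cF(\cR^*,\xi)$ are the models $\cR_\delta^{\cU}$, where $\cU$ is a short iteration above $\xi$ of some $\cR_\delta|\lambda'_i$. If $i\leq j<\delta$, then (E3) shows that $\cR_j^{\cU}\in\cF(\cR,\xi)$ and that $\cR_\delta^{\cU}$ is an iterate of $\cR_j^{\cU}$ above $\pi^{\cU}(\lambda_i')$. We make two observations.

First, every $\cS\in\cF(\cR,\xi)$ has an iterate $\cS^*\in\cF(\cR^*,\xi)$. Indeed, for large $i$ the iterations from $\cR$ to $\cS$ and to $\cR_i$ are both based on $\cR|\lambda_i$. By (E2) these models have a common iterate $\cR_i^{\cU}$ with $\cU$ as above. Take $\cS^*=\cR_\delta^{\cU}$.

Second, every element of $\cR_\delta^{\cU}$ has a preimage in some $\cR_j^{\cU}$ with $j<\delta$. Write the element as $\pi_{\cR_\delta,\cR_\delta^{\cU}}(f)(s)$, where $s$ is a finite subset of $\pi^{\cU}(\lambda'_i)$. Choose $j\in[i,\delta)$ such that $f$ has a preimage $\bar f\in\cR_j$. By (E1), the element is the image of $\pi_{\cR_j,\cR_j^{\cU}}(\bar f)(s)$.

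By (E1) and directedness, the map $\pi^\xi_{\cS^*,\infty}\circ\pi_{\cS,\cS^*}$ does not depend on the choice of $\cS^*$, and these maps commute with the maps of $\cF(\cR,\xi)$. They induce an elementary embedding of $\cV^\xi_\infty(\cR)$ into $\cV^\xi_\infty(\cR^*)$. By the second observation it is onto, so it is the identity. The case $\cS=\cR$, $\cS^*=\cR^*$ gives the equation between the maps.
\end{proof}

For $\beta<\delta$, define the \emph{trace}
\[
t^\xi_{\cM}(\beta)=\bigl(\pi^\xi_{\cM,\infty}\uphar(\beta+1),\ \langle\Sigma_{\cM|\gamma}\mid\gamma<\beta\rangle\bigr).
\]
Let $\cN$ be a short iterate or a genericity iterate of $\cR$ above $\lambda$. Then Lemma~\ref{limit} and (E3) give
\begin{equation}\label{eq:trace}
t^\xi_{\cN}(\beta)=t^\xi_{\cR}(\beta)\quad\text{for all }\xi,\beta\leq\lambda.
\end{equation}
If $\cM\in\cG$, then by (E6) the model $\cM(\R)$ defines the systems $\cF(\cM,\xi)$, their limit maps and the traces $t^\xi_\cM(\beta)$, by formulas independent of $\cM$.

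\begin{cor}\label{same}\leavevmode
\begin{enumerate}
\item Each of $\cV_\infty$, $\cM_\infty$, $\delta_\infty$, ${}^\omega\delta_\infty$ and $\Gamma$ has a definition from $\eta$ and $\delta$ that is correct in $\cM(\R)$ for every $\cM\in\cG$.
\item $\pi^\xi_{\cR,\infty}(\delta)=\delta_\infty$ for all $\cR\in\cF(\cV,\eta)$ and $\xi\in[\eta,\delta)$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) By Lemma~\ref{limit}, the first three are computed correctly from $\cF(\cM,\eta)$. Every member of ${}^\omega\delta_\infty$ has the form $\pi^\eta_{\cS,\infty}\circ y$ with $\cS\in\cF(\cM,\eta)$ and $y\in{}^\omega\delta\subseteq\HC$, so it belongs to $\cM(\R)$. By \eqref{eq:equiv} and (E3), $\Gamma$ consists of the sets projective in some $\Sigma_{\cM|\lambda}$.

(2) Let $\cM$ be a genericity iterate of $\cR$ above $\xi$. The property by which we chose $\eta$ is a statement about $\eta$ and $\delta$ in $\cV(\R)$. By \eqref{eq:hom} and the elementarity of $\pi_{\cV,\cM}$, it also holds in $\cM(\R)$. With Lemma~\ref{limit}, this gives
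\[
\pi^\xi_{\cR,\infty}(\delta)=\pi^\xi_{\cM,\infty}(\delta)=\pi^\eta_{\cM,\infty}(\delta)=\delta_\infty.\qedhere
\]
\end{proof}

\subsection{Invariant sets}

We call a formula \emph{absolute} if it is absolute between $W$ and its inner models containing $\R$.

\begin{dfn}
A set $a$ is \emph{uniformly definable from $p$} if a single formula defines $a$ from $p,\eta,\delta$ in $\cM(\R)$ for every $\cM\in\cG$.\footnote{There is no difficulty in quantifying over definitions here, since $W$ is a countable set in the ambient universe.} It is \emph{invariant} if it is uniformly definable from some $(c,Y,Z)\in\cV_\infty\times{}^\omega\delta_\infty\times\Gamma$.
\end{dfn}

All ordinals are invariant. By Corollary~\ref{same}, so are $\Ch_0$ and its elements. Finitely many triples $(c,Y,Z)$ can be coded by one, so a set with an absolute definition from invariant sets is invariant.

\begin{dfn}
Let $\cR\in\cF(\cV,\eta)$, let $\lambda\in(\eta,\delta)$ be inaccessible in $\cR$, and let the real $x$ be generic over $\cR$ below $\lambda$. The triple $(\cR,\lambda,x)$ \emph{supports} $a$ if, for some $b\in\cR$, the set $a$ is uniformly definable from $(\pi^\eta_{\cR,\infty}(b),t^\eta_{\cR}(\lambda),x)$.
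\end{dfn}

In this case $(\cS,\lambda,x)$ also supports $a$ for every $\cS\in\cF(\cR,\lambda)$, by \eqref{eq:trace}. We come to the main lemma.

\begin{lem}\label{capture}\leavevmode
\begin{enumerate}
\item Every invariant set has a support.
\item Let $(\cR,\lambda,x)$ support $a$, with witness $b$, and let $\varphi$ be absolute. There is a formula $\psi$ such that
\[
\varphi\bigl(a,u,t^\lambda_{\cS}(\beta)\bigr)\iff\cS[x,u]\models\psi[u,\beta,x,\pi_{\cR,\cS}(b),\eta,\lambda,\delta]
\]
for all $\cS\in\cF(\cR,\lambda)$, all $\beta<\delta$, and all reals $u$ with $(x,u)$ generic over $\cS$ below $\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $a$ be uniformly definable from $(c,Y,Z)$. Choose $\cN\in\cF(\cV,\eta)$ such that $c$ and all values of $Y$ are in the range of $\pi^\eta_{\cN,\infty}$. Choose an inaccessible $\xi\in(\eta,\delta)$ of $\cN$ so large that $Y=\pi^\eta_{\cN,\infty}\circ y$ for some $y\in{}^\omega\xi$, and $Z$ is projective in $\Sigma_{\cN|\gamma}$ for some $\gamma<\xi$. Then $Y$ and $Z$ have absolute definitions from $t^\eta_\cN(\xi)$ and a real $x$. By Theorem~\ref{EA}, $x$ is generic over some $\cR\in\cF(\cN,\xi)$ below an inaccessible $\lambda\in(\xi,\delta)$. The set $c$ is still in the range of $\pi^\eta_{\cR,\infty}$, and by \eqref{eq:trace}, $t^\eta_\cN(\xi)$ is a restriction of $t^\eta_\cR(\lambda)$. We may have $x$ code $\xi$ as well, and then $(\cR,\lambda,x)$ supports $a$.

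(2) Given $\cS$, $\beta$ and $u$, choose $\xi<\delta$ above $\lambda$ and $\beta$ such that $(x,u)$ is generic over $\cS$ below $\xi$. Let $\cM\in\cG$ be a genericity iterate of $\cS$ above $\xi$. By Lemma~\ref{limit} and \eqref{eq:trace},
\[
\pi^\eta_{\cR,\infty}(b)=\pi^\eta_{\cM,\infty}(\pi_{\cR,\cM}(b)),\qquad t^\eta_\cR(\lambda)=t^\eta_\cM(\lambda),\qquad t^\lambda_\cS(\beta)=t^\lambda_\cM(\beta).
\]
The model $\cM(\R)$ defines the three right-hand sides, and from the first two and $x$ it defines $a$. So there is a formula $\chi$, depending only on $\varphi$ and the definition of $a$, such that
\[
\varphi\bigl(a,u,t^\lambda_{\cS}(\beta)\bigr)\iff\cM(\R)\models\chi[u,\beta,x,\pi_{\cR,\cM}(b),\eta,\lambda,\delta].
\]
Let $\psi=\chi^*$. By \eqref{eq:hom}, the right-hand side says that $\psi$ holds of these parameters in $\cM[x,u]$. Pull this back by the lift of $\pi_{\cS,\cM}$ to $\cS[x,u]$, which fixes $u,\beta,x,\eta,\lambda$ and $\delta$.
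\end{proof}

We say that $\psi$ \emph{captures} $\varphi$. We write just $\psi(u,\beta)$, or $\psi(\beta)$ if $u$ plays no role, since the maps of $\cF(\cR,\lambda)$ move the other parameters correctly.

\subsection{Supercompact measures on $\pw(\alpha)$}

\begin{lem}\label{dichotomy}
If $\alpha<\delta_\infty$ and $A\subseteq\pw(\alpha)$ is invariant, then $A$ contains or is disjoint from a club.
\end{lem}

\begin{proof}
Let $(\cR,\lambda,x)$ support $A$. By Corollary~\ref{same}(2), after iterating $\cR$ above $\lambda$ we may assume that $\alpha=\pi^\lambda_{\cR,\infty}(\beta)$ for some $\beta<\delta$. For $\cS\in\cF(\cR,\lambda)$ put
\[
\sigma_\cS=\alpha\cap\mathrm{ran}(\pi^\lambda_{\cS,\infty})=\pi^\lambda_{\cS,\infty}[\pi_{\cR,\cS}(\beta)].
\]
Lemma~\ref{capture} gives a formula $\psi$ such that $\sigma_\cS\in A$ if and only if $\cS[x]\models\psi(\pi_{\cR,\cS}(\beta))$. By elementarity, $A$ contains all of the sets $\sigma_\cS$ or none of them. Since $|\alpha|\leq\omega_1$, there is a chain $\langle\cS_i\mid i<\omega_1\rangle$ in $\cF(\cR,\lambda)$, with direct limits at limit stages, such that $\bigcup_i\sigma_{\cS_i}=\alpha$. The countable sets $\sigma_{\cS_i}$ increase continuously, so they form a club.
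\end{proof}

\begin{lem}\label{allinv}
Every element of $\Ch$ is invariant.
\end{lem}

\begin{proof}
For $\cM\in\cG$, let $\vec\mu^{\cM}$ and $\Ch^\cM_\gamma$ be the club filters and the levels as computed in $\cM(\R)$. This model contains ${}^\omega\delta_\infty$, so its clubs are clubs in $W$. Thus $\vec\mu^\cM\subseteq\vec\mu$.

Also, every club $K\subseteq\pw(\alpha)$, where $0<\alpha<\delta_\infty$, contains a club that lies in $\cV(\R)$. To see this, take a surjection $h\colon\delta\to\alpha$ in $\cV$. The set $\{i<\delta\mid h[i]\in K\}$ contains a club $D$ in $\delta$. By the $\delta$-chain condition of the collapse we can take $D\in\cV$, and then $\{h[i]\mid i\in D\}$ is as required.

We show by induction on $\gamma$ that all elements of $\Ch_\gamma$ are invariant and that
\begin{equation}\label{eq:levels}
(\Ch^\cM_\gamma,\ \vec\mu^\cM\cap\Ch^\cM_\gamma)=(\Ch_\gamma,\ \vec\mu\cap\Ch_\gamma)\quad\text{for all }\cM\in\cG.
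\end{equation}
Assume both statements below $\gamma$. Then $\Ch_\gamma^\cM=\Ch_\gamma$; for $\gamma=0$ this is Corollary~\ref{same}(1). The earlier levels, with their predicates, are invariant by \eqref{eq:levels}. Each element of $\Ch_\gamma$ is in $\Ch_0$ or is definable over an earlier level from invariant parameters, so it is invariant.

It remains to compare the predicates. Let $\Phi(\gamma)$ say that for all $\alpha<\delta_\infty$, every subset of $\pw(\alpha)$ in the $\gamma$-th level contains or is disjoint from a club. By Lemma~\ref{dichotomy} and the second paragraph, $\cV(\R)\models\Phi(\gamma)$. By \eqref{eq:hom} and elementarity, $\cM(\R)\models\Phi(\pi_{\cV,\cM}(\gamma))$. Since $\pi_{\cV,\cM}(\gamma)\geq\gamma$, it follows that $\cM(\R)\models\Phi(\gamma)$. So $\mu^\cM_\alpha$ decides every subset of $\pw(\alpha)$ in $\Ch_\gamma$. As it is contained in the proper filter $\mu_\alpha$, the two agree on $\Ch_\gamma$.
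\end{proof}

\begin{thm}\label{spct}
For $\omega_1\leq\alpha<\delta_\infty$, $\mu_\alpha\cap\Ch$ is a supercompact measure on $\pw(\alpha)$ in $\Ch$.
\end{thm}

\begin{proof}
It is an ultrafilter by the last two lemmas. The other properties are inherited from the club filter of $W$, since $\Ch$ and $W$ have the same $\pw(\alpha)$.
\end{proof}

By Lemmas~\ref{allinv} and~\ref{capture}, every element of $\Ch$ has a support. We use this below without comment.

\subsection{Determinacy}

\begin{thm}\label{reals}
$\wp(\R)\cap\Ch=\Gamma$. Hence $\Ch\models\AD^++\AD_\R$.
\end{thm}

\begin{proof}
Let $A\in\Ch$ be a set of reals with support $(\cR,\lambda,x)$, and let $\psi$ capture ``$u\in A$.'' Let $\B$ be the extender algebra at a Woodin cardinal $\nu\in(\lambda,\delta)$ of $\cR$, and let $q\in\B$ be the Boolean value of $\psi(\dot u)$. By Theorem~\ref{EA} and Lemma~\ref{capture}, $u\in A$ if and only if there is $\cS\in\cF(\cR,\lambda)$, based on $\cR|\nu$, such that $u$ is $\pi_{\cR,\cS}(\B)$-generic over $\cS[x]$ and its filter contains $\pi_{\cR,\cS}(q)$.

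For any inaccessible $\nu'\in(\nu,\delta)$ of $\cR$, this condition can be checked using countable iterates of $\cR|\nu'$. So $A$ is projective in $\Sigma_{\cR|\nu'}$, and $A\in\Gamma$. The last assertion follows from Theorem~\ref{steel}, because $\AD^++\AD_\R$ is absolute between inner models with the same sets of reals (see \cite{La23}).
\end{proof}

\subsection{The regularity of $\Theta$}

For $\cR\in\cF(\cV,\eta)$ and $\beta\leq\delta$, let $\theta_\cR(\beta)$ be the supremum of the lengths of the prewellorderings of $\R$ that are projective in some $\Sigma_{\cR|\gamma}$ with $\gamma<\beta$. If $\beta<\delta$, this ordinal has an absolute definition from any trace $t^\xi_\cR(\beta)$. It is then below $\Theta$, because the prewellorderings in question are indexed by reals in $\Ch$. By Theorem~\ref{reals},
\[
\Theta=\theta_\cR(\delta)=\sup_{\beta<\delta}\theta_\cR(\beta).
\]
In particular, $\Theta$ has cofinality $\omega_1$ in $W$.

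Suppose that $\beta$ is an inaccessible limit of inaccessibles in $\cR$, and that $\cS\in\cF(\cR,\eta)$ is based on $\cR|\nu$ for some $\nu<\beta$. Then $\pi_{\cR,\cS}$ is continuous at $\beta$, so \eqref{eq:equiv} gives
\begin{equation}\label{eq:theta}
\theta_\cS(\pi_{\cR,\cS}(\beta))=\theta_\cR(\beta).
\end{equation}

\begin{thm}\label{thetareg}
$\Ch\models\mathsf{DC}+{}$``$\Theta$ is regular.''
\end{thm}

\begin{proof}
For regularity it suffices to bound an arbitrary $f\colon\R\to\Theta$ in $\Ch$. Let $(\cR,\lambda,x)$ support $f$, and let $\psi$ capture ``$f(u)<\theta_\cS(\beta)$.'' Let $\B$ be the extender algebra at a Woodin cardinal $\nu\in(\lambda,\delta)$ of $\cR$. If $u$ is $\B$-generic over $\cR[x]$, then some condition in its filter forces $\psi(\dot u,\beta)$ for some $\beta<\delta$. As $\B$ is countable, a single $\beta<\delta$ satisfies $f(u)<\theta_\cR(\beta)$ for all such $u$. We may take $\beta>\nu$ to be Woodin in $\cR$. Then $\B$ forces $\psi(\dot u,\beta)$.

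Now let $u$ be any real, and take $\cS$ as in Theorem~\ref{EA}. By elementarity and \eqref{eq:theta},
\[
f(u)<\theta_\cS(\pi_{\cR,\cS}(\beta))=\theta_\cR(\beta)<\Theta.
\]

For $\mathsf{DC}$, put $X={}^\omega\delta_\infty\times\Gamma$. Countably many members of $\Gamma$ are all projective in one $\Sigma_{\cV|\lambda}$, so $\Ch$ contains every $\omega$-sequence from $X$. Since $\cM_\infty$ is wellordered in $\Ch$, there is a surjection $F\colon\mathrm{Ord}\times X\to\Ch$ definable over $\Ch$ from parameters. Let $r\in\Ch$ be a relation on a nonempty set in which every point has a successor. In $W$, choose an $r$-chain $\langle F(\iota_n,k_n)\mid n<\omega\rangle$, where each $\iota_{n+1}$ is the least ordinal that works with $k_{n+1}$. This chain is definable in $\Ch$ from $\iota_0$ and $\langle k_n\mid n<\omega\rangle$, so it belongs to $\Ch$.
\end{proof}

\subsection{The measurability of $\Theta$}

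As in \cite{GMS}, large cardinal properties in a hod premouse are witnessed by its extender sequence. By reflection, a ${<}\delta$-strong cardinal $\kappa<\delta$ of $\cR$ is a limit of Woodin cardinals. When $\cR$ and $\kappa$ are fixed, we write $\kappa_\cS=\pi_{\cR,\cS}(\kappa)$.

\begin{lem}\label{stretch}
Let $\cR\in\cF(\cV,\eta)$ and $\eta\leq\xi<\kappa<\delta$, with $\kappa$ a ${<}\delta$-strong cardinal of $\cR$. Then $\{\theta_\cS(\kappa_\cS)\mid\cS\in\cF(\cR,\xi)\}$ contains a club in $\Theta$.
\end{lem}

\begin{proof}
Let $\langle\zeta_i\mid i<\omega_1\rangle$ be cofinal in $\Theta$. We build a linear iteration $\langle\cS_i\mid i<\omega_1\rangle$ of $\cR$, writing $\kappa_i=\kappa_{\cS_i}$. Given $\cS_i$, choose an inaccessible $\gamma\in(\kappa_i,\delta)$ of $\cS_i$ with $\theta_{\cS_i}(\gamma)>\zeta_i$. Let $\cS_{i+1}$ be the ultrapower by an extender on the sequence of $\cS_i|\delta$ with critical point $\kappa_i$ and length above $\gamma$. Then $\gamma\leq\kappa_{i+1}$, so $\theta_{\cS_{i+1}}(\kappa_{i+1})>\zeta_i$ by (E5).

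By (E3), all later models agree with $\cS_i$ below $\kappa_i$, strategies included. At limit stages, $\kappa_j=\sup_{i<j}\kappa_i$. Hence the sequence $\langle\theta_{\cS_i}(\kappa_i)\mid i<\omega_1\rangle$ is nondecreasing, continuous and cofinal in $\Theta$.
\end{proof}

The second assumption of the next theorem follows from the first, as we will see in Corollary~\ref{size}.

\begin{thm}\label{meas}
Suppose that $\delta$ is a limit of ${<}\delta$-strong cardinals in $\cV$ and that $\Theta<\delta_\infty$. Let $U$ consist of the subsets of $\Theta$ in $\Ch$ that contain a club of $W$. Then $U$ is an $\R$-complete normal ultrafilter in $\Ch$.
\end{thm}

\begin{proof}
In $W$, the ordinal $\Theta$ has size and cofinality $\omega_1$. So for $A\subseteq\Theta$ in $\Ch$, we have $A\in U$ if and only if $\{\sigma\mid\sup\sigma\in A\}\in\mu_\Theta$. By Theorem~\ref{spct}, $U$ belongs to $\Ch$ and is an ultrafilter there.

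We prove $\R$-completeness.\footnote{In \cite[Section 2.6]{GMS} this is deduced from the $\Theta$-completeness of the club filter in $W$. That is not available, since $\Theta>\omega_1$ has cofinality $\omega_1$ in $W$.} Let $\langle A_u\mid u\in\R\rangle\in\Ch$ be a sequence of members of $U$, with support $(\cR,\lambda,x)$. Let $\psi$ capture ``$\theta_\cS(\beta)\in A_u$.'' Choose $\lambda<\nu<\kappa<\delta$ such that $\nu$ is Woodin and $\kappa$ is ${<}\delta$-strong in $\cR$. By Lemma~\ref{stretch}, it suffices to show that
\[
\theta_\cS(\kappa_\cS)\in A_u\quad\text{for all }\cS\in\cF(\cR,\lambda)\text{ and all }u\in\R.
\]
Fix $\cS$ and $u$. Theorem~\ref{EA} gives $\cN\in\cF(\cS,\lambda)$, based on $\cS|\pi_{\cR,\cS}(\nu)$, such that $(x,u)$ is generic over $\cN$ below some $\xi\in(\lambda,\kappa_\cN)$. Since $A_u$ contains a club, Lemma~\ref{stretch} gives $\cN'\in\cF(\cN,\xi)$ with $\theta_{\cN'}(\kappa_{\cN'})\in A_u$. That is, $\cN'[x,u]\models\psi(u,\kappa_{\cN'})$. The map $\pi_{\cN,\cN'}$ lifts to $\cN[x,u]$, so $\cN[x,u]\models\psi(u,\kappa_\cN)$. Thus $\theta_\cN(\kappa_\cN)\in A_u$, and this ordinal equals $\theta_\cS(\kappa_\cS)$ by \eqref{eq:theta}.

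For normality, let $f\in\Ch$ be regressive on a set in $U$. Apply Fodor's lemma in $W$ along a continuous cofinal $\omega_1$-sequence in $\Theta$. It gives $\zeta<\Theta$ such that $f^{-1}[\zeta]$ is stationary, and hence in $U$. In $\Ch$ there is a surjection of $\R$ onto $\zeta$. So by $\R$-completeness, $f$ is constant on a set in $U$.
\end{proof}

\begin{cor}\label{PR}
Under the same assumptions, $\omega_1$ is $\wp(\R)$-supercompact in $\Ch$.
\end{cor}

\begin{proof}
This is a folklore consequence of $\AD_\R$ and the measurability of $\Theta$; see \cite[Theorem 3.1]{Tr}. We recall the argument, working in $\Ch$. By Solovay \cite{So}, $\AD_\R$ gives a supercompact measure $m$ on $\pw(\R)$. For $0<\gamma<\Theta$, let $\Gamma_\gamma$ consist of the sets of Wadge rank below $\gamma$. A surjection $e\colon\R\to\Gamma_\gamma$ projects $m$ to a supercompact measure $m_\gamma$ on $\pw(\Gamma_\gamma)$. This measure does not depend on $e$: for another surjection $e'$, fineness and normality give $e[\sigma]=e'[\sigma]$ for $m$-almost all $\sigma$. Let
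\[
A\in m^*\iff\{\gamma\mid A\cap\pw(\Gamma_\gamma)\in m_\gamma\}\in U.
\]
Then $m^*$ is a fine, countably complete ultrafilter on $\pw(\Gamma)$. Suppose that $A_Z\in m^*$ for each $Z\in\Gamma$. By the $\R$-completeness and normality of $U$, for $U$-almost all $\gamma$ we have $A_Z\cap\pw(\Gamma_\gamma)\in m_\gamma$ for every $Z\in\Gamma_\gamma$. The normality of these $m_\gamma$ shows that $\triangle_ZA_Z\in m^*$.
\end{proof}

\section{Size of $\delta_\infty$}\label{sec:value}

Two more applications of Lemma~\ref{capture} finish the proof of Theorem~\ref{main}.

\begin{thm}\label{deltareg}
$\delta_\infty$ is a regular cardinal in $\Ch$.
\end{thm}

\begin{proof}
Let $A\in\Ch$ be an unbounded subset of $\delta_\infty$, with support $(\cR,\lambda,x)$. For $\cS\in\cF(\cR,\lambda)$ put $A_\cS=\{\beta<\delta\mid\pi^\lambda_{\cS,\infty}(\beta)\in A\}$. By Lemma~\ref{capture}, $A_\cR\in\cR[x]$ and $\pi_{\cR,\cS}(A_\cR)=A_\cS$. Since $\pi^\lambda_{\cR,\infty}(\delta)=\delta_\infty$, it follows that
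\[
A=\pi^\lambda_{\cR,\infty}(A_\cR)\in\cV^\lambda_\infty(\cR)[x].
\]
By elementarity, $\delta_\infty$ is regular in this model. So $A$ has order type $\delta_\infty$.
\end{proof}

\begin{lem}\label{bound}
Let $\cR\in\cF(\cV,\eta)$, and let $\beta\in(\eta,\delta]$ be a limit of Woodin cardinals of $\cR$. Then $\theta_\cR(\beta)\leq\pi^\eta_{\cR,\infty}(\beta)$.
\end{lem}

\begin{proof}
Let $f\colon\R\to\rho$ be the rank function of a prewellordering of length $\rho$ that is projective in $\Sigma_{\cR|\gamma}$, where $\gamma<\beta$. Let $x$ code $\gamma$ and the real parameter. Make $x$ generic by iterating above $\max(\gamma,\eta)$ at a Woodin cardinal below $\beta$, and replace $\cR$ and $\beta$ by their images. This changes neither $\Sigma_{\cR|\gamma}$ nor $\pi^\eta_{\cR,\infty}(\beta)$. Now $(\cR,\lambda,x)$ supports $f$ for some $\lambda<\beta$.

Let $\B$ be the extender algebra at a Woodin cardinal $\nu\in(\lambda,\beta)$ of $\cR$, and let $\psi(u,\zeta)$ capture ``$f(u)=\pi^\lambda_{\cS,\infty}(\zeta)$.'' In $\cR[x]$ define
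\[
D=\{\zeta<\delta\mid\text{some condition in $\B$ forces }\psi(\dot u,\zeta)\}.
\]
Conditions for distinct $\zeta$ are incompatible, because $f$ is a function. By the $\nu$-chain condition, $D$ has order type less than $\nu$.

Suppose that $f(u)<\delta_\infty$. Choose $\cS\in\cF(\cR,\lambda)$ and $\zeta<\delta$ with $f(u)=\pi^\lambda_{\cS,\infty}(\zeta)$. Iterating further, we may assume that $u$ is $\pi_{\cR,\cS}(\B)$-generic over $\cS[x]$. Then $\zeta\in\pi_{\cR,\cS}(D)$, so $f(u)\in\pi^\lambda_{\cR,\infty}(D)$. We have shown that $\min(\rho,\delta_\infty)\subseteq\pi^\lambda_{\cR,\infty}(D)$. Comparing order types gives $\min(\rho,\delta_\infty)<\pi^\lambda_{\cR,\infty}(\nu)<\delta_\infty$. Hence, by \eqref{eq:mono},
\[
\rho<\pi^\lambda_{\cR,\infty}(\nu)\leq\pi^\eta_{\cR,\infty}(\beta).\qedhere
\]
\end{proof}

\begin{cor}\label{size}
$\Theta\leq\delta_\infty$. If $\kappa\in(\eta,\delta)$ is ${<}\delta$-strong in $\cV$, then $\Theta\leq\pi^\eta_{\cV,\infty}(\kappa)<\delta_\infty$.
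\end{cor}

\begin{proof}
The first statement is Lemma~\ref{bound} for $\cR=\cV$ and $\beta=\delta$. For the second, the same lemma gives $\theta_\cS(\kappa_\cS)\leq\pi^\eta_{\cV,\infty}(\kappa)$ for every $\cS\in\cF(\cV,\eta)$. By Lemma~\ref{stretch}, the ordinals $\theta_\cS(\kappa_\cS)$ are cofinal in $\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (1) is Theorems~\ref{reals} and~\ref{thetareg}. Part (2) is Theorems~\ref{spct} and~\ref{deltareg} with Corollary~\ref{size}. Part (3) is Corollary~\ref{size}, Theorem~\ref{meas} and Corollary~\ref{PR}.
\end{proof}

\section{Singular $\delta$}\label{sec:sing}

Now let $\delta$ be a singular limit of Woodin cardinals of $\cV$, and let $\R^*_g=\bigcup_{\xi<\delta}\R^{\cV[g\uphar\xi]}$. We recall the general definitions of \cite{GMS}. There $\cQ$ is a non-dropping iterate of $\cP$, by a tree that fixes $\delta$ and lies in some $\cV[g\uphar\xi]$ with $\xi<\delta$. One takes the direct limit of the non-dropping iterates of $\cQ$ by normal trees of length less than $\delta$ that are above $\eta$, are based on $\cQ|\delta$, and lie in some $\cV[g\uphar\xi]$. The image of $\delta$ in this limit is $\delta^{\cQ,\eta}_\infty$. The model $\CDM^+(\cQ,\eta)$ contains $\R^*_g$ and ${}^\omega\alpha$ for all $\alpha<\delta^{\cQ,\eta}_\infty$.

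In \cite{GMS} the model is formed in $\cV[g]$. One might try $\cV(\R^*_g)$ instead. On either reading, \cite[Theorem 1.5]{GMS} fails at the least limit of Woodin cardinals. That cardinal has cofinality $\omega$, so it satisfies the printed hypothesis.

\begin{prop}
For all $\cQ$ and $\eta$ the following hold.
\begin{enumerate}
\item If $\delta$ is the least limit of Woodin cardinals of $\cV$ and $\CDM^+(\cQ,\eta)$ is formed in $\cV[g]$, then $\delta^{\cQ,\eta}_\infty$ is countable in $\CDM^+(\cQ,\eta)$.
\item If $\delta$ is any singular limit of Woodin cardinals and $\CDM^+(\cQ,\eta)$ is formed in $\cV(\R^*_g)$, then it does not satisfy $\AD+\delta^{\cQ,\eta}_\infty\geq\Theta$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) In $\cV[g]$, the ordinal $\delta$ is a countable union of countable ordinals. So $H=\bigcup_{\xi<\delta}(\cV|\delta)[g\uphar\xi]$ is countable there. Let $\langle\nu_n\mid n<\omega\rangle$ list the Woodin cardinals of $\cQ$ below $\delta$, and let $\pi_{\cR,\infty}$ denote the limit maps. By elementarity, $\delta^{\cQ,\eta}_\infty=\sup_n\pi_{\cQ,\infty}(\nu_n)$.

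No extender on the sequence of $\cQ$ has critical point below $\nu_n$ and length at least $\nu_n$, since by reflection its critical point would be a limit of Woodin cardinals. The same holds in the iterates of $\cQ$. So every tree in the system splits into a part based on $\cQ|\nu_n$, followed by a part whose map is the identity below the image of $\nu_n$. Each ordinal below $\pi_{\cQ,\infty}(\nu_n)$ therefore has the form $\pi_{\cR,\infty}(\zeta)$, where $\zeta<\delta$ and the tree from $\cQ$ to $\cR$ is based on $\cQ|\nu_n$. Viewed as a tree on $\cQ|\nu_n$, this tree belongs to $H$. Hence $\delta^{\cQ,\eta}_\infty$ is countable in $\cV[g]$. It is countable in $\CDM^+(\cQ,\eta)$ too, as that model contains $({}^\omega\omega)^{\cV[g]}$.

(2) The reals of the model are $\R^*_g$, so its $\omega_1$ is $\delta$. The $\cV$-cofinality of $\delta$ is countable in $\cV(\R^*_g)$, so $\cV(\R^*_g)$ has an $\omega$-sequence cofinal in $\delta$. If $\delta^{\cQ,\eta}_\infty\geq\Theta>\delta$, this sequence belongs to the model. Then $\omega_1$ is singular there, which contradicts $\AD$.
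\end{proof}

A theorem for singular $\delta$ would thus need a different model.

\begin{ques}
Does Theorem~\ref{main} have an analogue for singular $\delta$ if one uses only iterations bounded below $\delta$, adds only the sequences $\pi_{\cR,\infty}\circ y$ with $y$ coded by a real in $\R^*_g$, and finds a substitute for the club filters?
\end{ques}

\begin{thebibliography}{99}

\bibitem{BLS} D. Blue, P. B. Larson and G. Sargsyan, \emph{Nairian models}, arXiv:2501.18958.

\bibitem{GMS} T. Gappo, S. M\"uller and G. Sargsyan, \emph{Chang models over derived models with supercompact measures}, J. Math. Log. (2025), article 2550007. We refer to the version arXiv:2307.08607.

\bibitem{GS22} T. Gappo and G. Sargsyan, \emph{On the derived models of self-iterable universes}, Proc. Amer. Math. Soc. \textbf{150} (2022), 1321--1329.

\bibitem{GS23} T. Gappo and G. Sargsyan, \emph{Determinacy in the Chang model}, arXiv:2302.06487.

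\bibitem{Ko} L. Koschat, \emph{Weak Sealing for the Chang-plus model over uB}, arXiv:2612.47425.

\bibitem{La04} P. B. Larson, \emph{The stationary tower}, University Lecture Series 32, Amer. Math. Soc., 2004.

\bibitem{La23} P. B. Larson, \emph{Extensions of the Axiom of Determinacy}, University Lecture Series 78, Amer. Math. Soc., 2023.

\bibitem{MS} S. M\"uller and G. Sargsyan, \emph{Towards a generic absoluteness theorem for Chang models}, Adv. Math. \textbf{476} (2025), article 110357.

\bibitem{Ne} I. Neeman, \emph{Inner models and ultrafilters in $L(\R)$}, Bull. Symbolic Logic \textbf{13} (2007), 31--53.

\bibitem{Sa} G. Sargsyan, \emph{Covering with Chang models over derived models}, Adv. Math. \textbf{384} (2021), article 107717; arXiv:2110.06031.

\bibitem{So} R. M. Solovay, \emph{The independence of $\mathsf{DC}$ from $\AD$}, in: Cabal Seminar 76--77, Lecture Notes in Math. 689, Springer, 1978, 171--183.

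\bibitem{St10} J. R. Steel, \emph{An outline of inner model theory}, in: Handbook of Set Theory, Springer, 2010, 1595--1684.

\bibitem{St22} J. R. Steel, \emph{A comparison process for mouse pairs}, Lecture Notes in Logic 51, Cambridge Univ. Press, 2022.

\bibitem{St23} J. R. Steel, \emph{Notes on work of Gappo and Sargsyan}, 2023, \url{https://math.berkeley.edu/~steel/papers/gsnotes1.pdf}.

\bibitem{SW} J. R. Steel and W. H. Woodin, \emph{HOD as a core model}, in: Ordinal Definability and Recursion Theory: The Cabal Seminar, Volume III, Cambridge Univ. Press, 2016.

\bibitem{Tr} N. Trang, \emph{Derived models and supercompact measures on $\pw(\wp(\R))$}, Math. Log. Quart. \textbf{61} (2015), 56--65.

\bibitem{Wo} W. H. Woodin, \emph{Determinacy and generic absoluteness}, manuscript, 2021.

\end{thebibliography}

\end{document}
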